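\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}

\def\qed{{\hfill{\vrule height5pt width3pt depth0pt}\medskip}}

\title{\textbf{Transversal connecting orbits for a singular Ginzburg-Landau type equation: an elementary proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wilczak and Zgliczy\'nski proved, with computer assistance, that a singular nonautonomous real Ginzburg-Landau type equation has six transversal connecting orbits. We give a short proof by hand. Transversality follows from a single differential identity, and the argument yields an orbit with $n$ local extremes for every $n\geq 1$.
\end{abstract}

\section{Introduction.}

This paper gives an elementary proof that the boundary value problem
\begin{equation}\label{eq:A}
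  A''+\frac{A'}{r}-\frac{A}{4r^2}=A-A^3,\qquad r>0,
\end{equation}
\begin{equation}\label{eq:bc}
  A(0)=0,\qquad \lim_{r\to\infty}A(r)=0
\end{equation}
has transversal solutions with any prescribed number of local extremes.

The problem appears in the theory of radial patterns of Scheel \cite{S}. McCalla and Sandstede \cite{MS} assumed the existence of a transversal solution in order to construct spots in the Swift-Hohenberg equation. One such solution was validated on a computer by van den Berg, Groothedde and Williams \cite{BGW}. Wilczak and Zgliczy\'nski \cite{WZ} validated six and asked whether there are infinitely many. Their main theorem consists of the cases $n=1,\ldots,6$ of the following statement.

\begin{theorem}\label{thm:main}
For every $n\geq1$ problem (\ref{eq:A},\ref{eq:bc}) has a solution $A_n$ such that:
\begin{itemize}
  \item $(A_n(r),A_n'(r))\to(0,0)$ as $r\to\infty$,
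  \item $(A_n(r),rA_n'(r))\to(0,0)$ as $r\to0^+$,
  \item $A_n$ has exactly $n$ critical points in $(0,\infty)$, and each is a local extreme with $A_n''\neq0$.
\end{itemize}
Moreover, let $W^u$ and $W^s$ be the sets of those $(r_0,A_0,A_0')\in(0,\infty)\times\mathbb R^2$ for which the solution of (\ref{eq:A}) with $A(r_0)=A_0$, $A'(r_0)=A_0'$ satisfies, respectively,
\[
  \lim_{r\to0^+}(A(r),rA'(r))=(0,0),\qquad \lim_{r\to\infty}(A(r),A'(r))=(0,0).
\]
Then $W^u$ and $W^s$ are two dimensional immersed manifolds, and their intersection along the curve $(r,A_n(r),A_n'(r))$ is transversal.
\end{theorem}

The substitution $v=\sqrt r\,A$ brings (\ref{eq:A}) to the form $v''-v+vF(v^2,r)=0$ studied by Ryder \cite{R}, with $F(\eta,r)=\eta/r$. We therefore claim no novelty for the mere existence of solutions with a given number of zeros. We include a short proof of it, which follows the shooting scheme of McLeod, Troy and Weissler \cite{MTW}.

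The real difficulty is transversality. For $n=1$ an analytic proof was given by Hill \cite{H}, by means of the ground state argument of \cite{CGNT}. For solutions that change sign we know only the computer assisted proof of \cite{WZ}. The related problem for radial solutions of $\Delta u-u+|u|^{p-1}u=0$ was treated under restrictions on the dimension and the exponent in \cite{CGY}, with a computer in \cite{CLS}, and in all dimensions at least three by Tang \cite{T}; see also \cite{B,ZZ}. Tang's proof is a long induction which carries the signs of several auxiliary functions from one oscillation to the next. We use none of these results.

Our argument is a cone condition for the variational equation. If $w$ is a nonzero variation of a connecting orbit $v$, then the quadratic form
\[
  Q=ww'-\frac{3w^2}{2r}
\]
increases strictly from each zero of $v$ to the next one. A variation tangent to both $W^u$ and $W^s$ would have $Q=0$ at both ends of the half-line, so there is no such variation. The monotonicity comes from one sum of squares identity (Lemma~\ref{lem:identity}). It replaces the isolating blocks, the derivative bounds and the rigorous integration of \cite{WZ}, and it works for all $n$ at once.

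Let us indicate the origin of the ingredients. In \cite{WZ} cones defined by quadratic forms are used near the equilibrium. The generator of dilations, called $\zeta$ below, is a standard comparison function \cite{K,CGNT,H}. The positivity of the linearized operator on perturbations orthogonal to a ground state goes back to Weinstein \cite{W}, and Luo \cite{L} recently derived it from a quadratic form identity for positive solutions of a double power equation. Our way of writing such perturbations is the infinitesimal version of mass transport, as used in \cite{M,CNV}; see Remark~\ref{rem:origin}. As far as we know, the identity of Lemma~\ref{lem:identity} and its use between consecutive zeros are new.

In Section~\ref{sec:manifolds} we parameterize $W^u$ and $W^s$. Section~\ref{sec:cone} contains the cone condition and Section~\ref{sec:zeros} the facts about zeros and extremes. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

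\section{The invariant manifolds}\label{sec:manifolds}

\subsection{Notation}
In terms of $v=\sqrt r\,A$ equation (\ref{eq:A}) reads
\begin{equation}\label{eq:v}
  v''=v-\frac{v^3}{r}.
\end{equation}
The map $(r,A,A')\mapsto(r,v,v')$ is a diffeomorphism of the extended phase space, and we study $W^u$ and $W^s$ in the new coordinates. The variational equation along $v$ is
\begin{equation}\label{eq:w}
  w''=Uw,\qquad U=1-\frac{3v^2}{r}.
\end{equation}
The energy of a solution and its derivative are
\begin{equation}\label{eq:E}
  E=v'^2-v^2+\frac{v^4}{2r},\qquad E'=-\frac{v^4}{2r^2}.
\end{equation}
A nonzero solution has only simple zeros in $(0,\infty)$. Hence $E$ is strictly decreasing, and it is positive at each zero. All solutions exist on $(0,\infty)$, because $H=v'^2+v^2+v^4/(2r)$ satisfies $|H'|\leq(2+1/r)H$.

\subsection{The unstable manifold for $r\to0$}

\begin{lemma}\label{lem:unstable}
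For every $\alpha\in\mathbb R$ there is a unique solution $v_\alpha\in C^2[0,\infty)$ of (\ref{eq:v}) with $v_\alpha(0)=0$, $v_\alpha'(0)=\alpha$. For each $R>0$ the map $\alpha\mapsto v_\alpha\in C^1[0,R]$ is smooth. Every solution with $A\to0$ as $r\to0^+$ is one of the $v_\alpha$.
\end{lemma}
\textbf{Proof:}
For $u=v/r$ the initial value problem is equivalent to
\begin{equation}\label{eq:int0}
  u(r)=\alpha+\int_0^r s\left(1-\frac sr\right)\left(u(s)-s\,u(s)^3\right)ds .
\end{equation}
For small $\delta$, locally uniformly in $\alpha$, the right-hand side is a smooth contraction of a ball in $C[0,\delta]$. The uniform contraction principle gives the solution and its smooth dependence on $\alpha$ on $[0,\delta]$. Beyond $\delta$ the equation is regular. If $A\to0$, then $v\to0$ and $v''=(1-A^2)v\to0$, so $v\in C^2[0,\infty)$ and $v(0)=0$.
\qed

\subsection{The stable manifold for $r\to\infty$}

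\begin{lemma}\label{lem:stable}
For every $\beta\in\mathbb R$ there is a unique solution $\bar v_\beta$ of (\ref{eq:v}) with $e^r(\bar v_\beta,\bar v_\beta')\to(\beta,-\beta)$ as $r\to\infty$. It depends smoothly on $\beta$, and $e^r\partial_\beta(\bar v_\beta,\bar v_\beta')\to(1,-1)$. Every solution with $A\to0$ as $r\to\infty$ is one of the $\bar v_\beta$.
\end{lemma}
\textbf{Proof:}
For large $R$, locally uniformly in $\beta$, the right-hand side of
\begin{equation}\label{eq:intinf}
  v(r)=\beta e^{-r}-\int_r^\infty\sinh(s-r)\,\frac{v(s)^3}{s}\,ds
\end{equation}
is a smooth contraction of the ball of radius $|\beta|+1$ in the norm $\sup_{r\geq R}e^r|v(r)|$. Its fixed point $\bar v_\beta$ solves (\ref{eq:v}) and is smooth in $\beta$. The stated limits hold because the integral, its $r$-derivative and the $\beta$-derivatives of both are $O(e^{-3r})$.

Conversely, let $A\to0$. Then $v=o(\sqrt r)$ and $v''=(1-A^2)v$, where $1-A^2\geq1/4$ for large $r$. The maximum principle gives $|v|\leq Ce^{-r/2}+\varepsilon e^{r/2}$ there for all $\varepsilon>0$, with $C$ independent of $\varepsilon$. So $v=O(e^{-r/2})$, and the integral in (\ref{eq:intinf}) is $O(e^{-3r/2})$. Adding this integral to $v$ gives a solution of $f''=f$ which tends to zero, that is $\beta e^{-r}$ for some $\beta$. Thus $v$ solves (\ref{eq:intinf}) and $e^rv\to\beta$, whence $v=\bar v_\beta$.
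\qed

\subsection{Tangent planes and connecting orbits}\label{subsec:tangent}
Since $A=v/\sqrt r$ and $rA'=\sqrt r\,v'-A/2$, the solutions $v_\alpha$ and $\bar v_\beta$ satisfy the limit conditions defining $W^u$ and $W^s$, respectively. By the two lemmas, $W^u$ and $W^s$ are therefore the images of the smooth injective maps
\[
  (r,\alpha)\mapsto(r,v_\alpha(r),v_\alpha'(r)),\qquad
  (r,\beta)\mapsto(r,\bar v_\beta(r),\bar v_\beta'(r)).
\]
The functions $w_u=\partial_\alpha v_\alpha$ and $w_s=\partial_\beta\bar v_\beta$ solve the variational equation, with
\[
  w_u(0)=0,\quad w_u'(0)=1,\qquad \lim_{r\to\infty}e^r(w_s,w_s')=(1,-1).
\]
In particular $(w_u,w_u')$ and $(w_s,w_s')$ never vanish, so both maps are immersions. The tangent planes are spanned by $(1,v',v'')$ together with $(0,w_u,w_u')$ or $(0,w_s,w_s')$.

A \emph{connecting orbit} is a nonzero solution $v=v_\alpha=\bar v_\beta$. The manifolds intersect transversally along it if and only if $w_u$ and $w_s$ are not proportional. For a connecting orbit $\alpha,\beta\neq0$, so it has finitely many zeros. They divide $(0,\infty)$ into \emph{nodal intervals}. Finally, $E$ decreases to $0$, so
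\begin{equation}\label{eq:Epos}
  E>0\quad\mbox{along every connecting orbit.}
\end{equation}

\section{The cone condition}\label{sec:cone}

\subsection{A sum of squares identity}
For a solution $v$ of (\ref{eq:v}) put $\zeta=rv'+v/2$. Differentiation gives
\begin{equation}\label{eq:zeta}
  (rv^2)'=2v\zeta,\qquad \zeta'=rv''+\tfrac32v',\qquad \zeta''=U\zeta+2v.
\end{equation}

\begin{lemma}\label{lem:identity}
Let $b$ be a smooth function on an interval in $(0,\infty)$. Put
\[
  h=\frac{rb'}{2},\qquad k=h'+\frac hr,\qquad \phi=b\zeta+hv,
\]
\[
  B=(\zeta\zeta'-rv^2)\,b^2+2v\zeta'\,bh+3vv'\,h^2 .
\]
Then
\begin{equation}\label{eq:identity}
  \phi'^2+U\phi^2=B'+v^2k^2+\left(6E+\frac{v^4}{r}\right)h^2 .
\end{equation}
\end{lemma}
\textbf{Proof:}
From $b'=2h/r$ and $h'=k-h/r$ we get $\phi'=b\zeta'+3hv'+kv$. Both $\phi'^2+U\phi^2$ and $B'$ are thus quadratic forms in $(b,h,k)$. Their coefficients are
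\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{|c|c|c|}
\hline
 & \phi'^2+U\phi^2 & B'\\ \hline
b^2 & \zeta'^2+U\zeta^2 & \zeta'^2+\zeta\zeta''-2v\zeta\\
bh & 6v'\zeta'+2Uv\zeta & \frac1r(4\zeta-2v)\zeta'-4v^2+2v'\zeta'+2v\zeta''\\
bk & 2v\zeta' & 2v\zeta'\\
hk & 6vv' & 6vv'\\
h^2 & 9v'^2+Uv^2 & \frac1r(4\zeta'-6v')v+3v'^2+3vv''\\
k^2 & v^2 & 0\\ \hline
\end{array}
\]
By (\ref{eq:zeta}) and $4\zeta-2v=4rv'$, the two columns agree in the first four rows. In the fifth row $4\zeta'-6v'=4rv''$, so the difference is
\[
  6v'^2+Uv^2-7vv''=6v'^2-6v^2+\frac{4v^4}{r}=6E+\frac{v^4}{r}.
\]
\qed

\subsection{Monotonicity from one zero to the next}

\begin{lemma}\label{lem:cone}
Let $(z_-,z_+)$ be a nodal interval of a connecting orbit $v$, and let $w$ be a nonzero solution of (\ref{eq:w}). Assume that $w$ is a multiple of $w_u$ if $z_-=0$, and a multiple of $w_s$ if $z_+=\infty$. Put
\[
  Q(r)=w(r)w'(r)-\frac{3w(r)^2}{2r}\quad\mbox{for }0<r<\infty,\qquad Q(0)=Q(\infty)=0.
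\]
Then $Q(z_-)<Q(z_+)$.
\end{lemma}
\textbf{Proof:}
Choose the constant $c$ so that $\phi=w-cv$ satisfies $\int_{z_-}^{z_+}v\phi=0$. On $(z_-,z_+)$ define
\begin{equation}\label{eq:b}
  b(r)=\frac{2}{rv^2}\int_{z_-}^rv\phi=-\frac{2}{rv^2}\int_r^{z_+}v\phi ,
\end{equation}
and let $h,k,B$ be as in Lemma~\ref{lem:identity}. Differentiating $rv^2b$ and using (\ref{eq:zeta}) we find $\phi=b\zeta+hv$, so (\ref{eq:identity}) holds for this $\phi$. On the other hand, $w''=Uw$ and $v''=Uv+2v^3/r$ give
\[
  \phi'^2+U\phi^2=(ww'-2cvw'+c^2vv')'-\frac{2c^2v^4}{r}.
\]
Hence, by (\ref{eq:Epos}), the function $G=ww'-2cvw'+c^2vv'-B$ satisfies
\begin{equation}\label{eq:G}
  G'=\frac{2c^2v^4}{r}+v^2k^2+\left(6E+\frac{v^4}{r}\right)h^2\geq0 .
\end{equation}

We check that $G$ tends to $Q(z)$ at each endpoint $z$, using the form of (\ref{eq:b}) in which $z$ is a limit of integration.
\begin{itemize}
\item Let $0<z<\infty$. The integral in (\ref{eq:b}) vanishes at $z$ to order at least two, and $rv^2$ to order exactly two. So $b$ and $h$ are smooth up to $z$. At $z$ we have $v=0$, $w=b\zeta$ and $\zeta'=3\zeta/(2z)$. Thus $B=b^2\zeta\zeta'=3w^2/(2z)$ and $G=Q(z)$.
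\item Let $z=0$. Then $v\sim\alpha r$ with $\alpha\neq0$, the functions $w,\phi,\zeta$ are $O(r)$, and their derivatives are bounded. So $b=O(1)$, $h=(\phi-b\zeta)/v=O(1)$ and $G=O(r)$.
\item Let $z=\infty$. Then $v\sim\beta e^{-r}$ with $\beta\neq0$, the functions $v',w,w',\phi$ are $O(e^{-r})$, and $\zeta,\zeta'$ are $O(re^{-r})$. So $b=O(1/r)$, $h=(\phi-b\zeta)/v=O(1)$ and $G=O(e^{-2r})$.
\end{itemize}
Therefore $Q(z_-)\leq Q(z_+)$. In the case of equality (\ref{eq:G}) forces $c=0$ and $h\equiv0$, so $w=b\zeta$ with $b$ constant. Then $0=w''-Uw=2bv$ by (\ref{eq:zeta}). This gives $w=0$, a contradiction.
\qed

\section{Zeros and extremes}\label{sec:zeros}

\subsection{The number of zeros}

\begin{lemma}\label{lem:many}
The number of zeros of $v_\alpha$ tends to infinity as $\alpha\to\infty$.
\end{lemma}
\textbf{Proof:}
Put $\lambda=\alpha^{2/3}$. The function $V(s)=\lambda^{-1/2}v_\alpha(s/\lambda)$ solves
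\[
  V''=\lambda^{-2}V-V^3/s,\qquad V(0)=0,\quad V'(0)=1.
\]
The proof of Lemma~\ref{lem:unstable} applies with the parameter $\lambda^{-2}\in[0,1]$ in front of the linear term, as does the bound on $H'$. So, as $\lambda\to\infty$, $V$ converges on bounded intervals to the solution $V_0$ of $V_0''=-V_0^3/s$ with the same initial data. The zeros of $V_0$ are simple, and it suffices to show that there are infinitely many. Otherwise, up to sign, $V_0>0$ on some $[s_0,\infty)$. Being concave and positive there, $V_0$ is nondecreasing. Then $V_0''\leq-V_0(s_0)^3/s$ and $V_0'\to-\infty$, which is absurd.
\qed

\begin{lemma}\label{lem:threshold}
If $\alpha\neq0$ and $0\leq z_-<z_+<\infty$ are consecutive zeros of $v=v_\alpha$, then $E(z_-)>1/5$. Here $E(0)=\alpha^2$.
\end{lemma}
\textbf{Proof:}
We may assume $E(z_-)\leq1$. Let $M=|v(p)|$ be the maximum of $|v|$ on $[z_-,z_+]$. From $E(p)>E(z_+)>0$ we get $M^2>2p$. On $[z_-,p]$ we have $v'^2\leq E+v^2\leq1+M^2$, so
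\[
  M\leq p\sqrt{1+M^2}<\tfrac12M^2\sqrt{1+M^2}.
\]
This implies $M>1$, and hence $|v'|\leq2M$ on $[z_-,p]$. By (\ref{eq:E}),
\[
  E(z_-)>\int_{z_-}^p\frac{v^4}{2r^2}\,dr\geq\frac{1}{4p^2M}\int_{z_-}^pv^4|v'|\,dr\geq\frac{M^4}{20p^2}>\frac15 .
\]
\qed

\begin{lemma}\label{lem:decay}
If $\alpha\neq0$ and $v=v_\alpha$ has finitely many zeros and satisfies $E\geq0$ for all large $r$, then $v$ is a connecting orbit.
\end{lemma}
\textbf{Proof:}
Up to sign, $v>0$ for large $r$. At a critical point in this range $E\geq0$ gives $v^2\geq2r$, hence $v''<0$. So $v$ is eventually monotone. If it were eventually increasing, then for large $r$
\[
  E(r)\geq\int_r^\infty\frac{v(s)^4}{2s^2}\,ds\geq\frac{v(r)^4}{2r},
\]
which means $v'\geq v$. Then $v$ would grow exponentially and the integral would diverge. Thus $v$ decreases to some $\ell\geq0$, and $v''\to\ell$ forces $\ell=0$. Now Lemma~\ref{lem:stable} applies.
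\qed

\subsection{The number of extremes}

\begin{lemma}\label{lem:extremes}
In each nodal interval of a connecting orbit the function $A=v/\sqrt r$ has exactly one critical point. It is the maximum point of $|A|$, and $A''\neq0$ there.
\end{lemma}
\textbf{Proof:}
Since $A\to0$ at both ends of the interval $(z_-,z_+)$, the function $|A|$ has a maximum inside. Put $\theta=rv'/v$, so that
\[
  \frac{rA'}{A}=\theta-\frac12,\qquad r\theta'=\theta(1-\theta)+r^2-rv^2 .
\]
It suffices to prove that $\theta'<0$ wherever $\theta<1$. Indeed, then $\theta=1/2$ at no more than one point, and $rA''/A=\theta'<0$ there.

At a point where $\theta'=0$ we have $r=v^2-\theta(1-\theta)/r$. Substituting this gives
\begin{eqnarray*}
  0<\frac{2rE}{v^2}&=&\frac{2\theta^2}{r}-2r+v^2\;=\;\frac{2\theta}{r}-v^2,\\
  r\theta''&=&2r-v^2-2\theta v^2\;=\;-(1-\theta)\left(\frac{2\theta}{r}-v^2\right)-\theta v^2 .
\end{eqnarray*}
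The first line shows that $\theta>0$, and the second then shows that $\theta''<0$ if $\theta<1$.

Suppose now that $\theta(r_0)<1$ and $\theta'(r_0)\geq0$. As $r\to z_-$, $\theta$ tends to $1$ (if $z_-=0$) or to $+\infty$. So $\theta$ attains its minimum over $(z_-,r_0]$. At the minimum point, even if it is $r_0$, we have $\theta<1$, $\theta'=0$ and $\theta''\geq0$. This has just been excluded.
\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Shooting}
Fix $n\geq1$ and let $S$ be the set of $\alpha>0$ for which $v_\alpha$ has at least $n$ zeros in $(0,\infty)$. This set is open because zeros are simple. It is nonempty by Lemma~\ref{lem:many}, and $\alpha^2>1/5$ on $S$ by Lemma~\ref{lem:threshold}. So $\alpha_n=\inf S$ is positive and does not belong to $S$. Thus $v=v_{\alpha_n}$ has $j\leq n-1$ zeros in $(0,\infty)$. We write $E$ for the energy of $v$ and $E_\alpha$ for that of $v_\alpha$.

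Take any $R>0$ beyond the last zero of $v$. For $\alpha\in S$ close to $\alpha_n$, the solution $v_\alpha$ is $C^1$-close to $v$ on $[0,R]$. It therefore has exactly $j$ zeros in $(0,R]$, and at least $n-j\geq1$ zeros beyond $R$. In particular $E_\alpha(R)>0$, and in the limit $E(R)\geq0$. By Lemma~\ref{lem:decay}, $v$ is a connecting orbit.

Now $E\to0$, so we can choose $R$ with $E(R)<1/5$. For $\alpha\in S$ close to $\alpha_n$ also $E_\alpha(R)<1/5$, and by Lemma~\ref{lem:threshold} the solution $v_\alpha$ has at most one zero beyond $R$. Hence $j=n-1$, and $v$ has $n$ nodal intervals.

Put $A_n=v/\sqrt r$. The limits at $0$ and $\infty$ were established in Section~\ref{subsec:tangent}. The derivative $A_n'$ does not vanish at the zeros of $A_n$, so the assertion about critical points follows from Lemma~\ref{lem:extremes}.

\subsection{Transversality}
We saw in Section~\ref{subsec:tangent} that $W^u$ and $W^s$ are immersed surfaces, and that it remains to show that $w_u$ and $w_s$ are not proportional. Suppose they are, and let $0=z_0<z_1<\cdots<z_n=\infty$ be the endpoints of the nodal intervals of $v$. Then Lemma~\ref{lem:cone} applies to $w=w_u$ on each of these intervals and gives
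\[
  0=Q(z_0)<Q(z_1)<\cdots<Q(z_n)=0 .
\]
This contradiction completes the proof.
\qed

\begin{rem}\label{rem:origin}
The transversality argument applies to every connecting orbit, not only to the orbits $A_n$. The substitution in Lemma~\ref{lem:identity} has the following meaning. With $a=rb$ one has $\phi=av'+a'v/2$, that is $2v\phi=(av^2)'$. So $\phi$ is the variation of $v$ obtained by transporting the density $v^2$ along the vector field $-a$. The constant $c$ in Lemma~\ref{lem:cone} removes the part of $w$ which changes the mass $\int v^2$ of the nodal interval. Summed over the nodal intervals, (\ref{eq:identity}) says that the second variation is nonnegative on perturbations preserving all these masses, and vanishes only in the direction of the dilation $\zeta$.
\end{rem}

\begin{thebibliography}{MTW}

\bibitem[B]{B} V.~Badalucco, \emph{Existence and uniqueness of radial bound states with prescribed number of nodes for nonlinear dispersive equations on spherically symmetric manifolds}, arXiv:2610.13813.

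\bibitem[BGW]{BGW} J.B.~van den Berg, C.M.~Groothedde, J.F.~Williams, \emph{Rigorous computation of a radially symmetric localized solution in a Ginzburg-Landau problem}, SIAM J. Appl. Dyn. Syst. 14 (2015), 423--447.

\bibitem[CGNT]{CGNT} S.-M.~Chang, S.~Gustafson, K.~Nakanishi, T.-P.~Tsai, \emph{Spectra of linearized operators for NLS solitary waves}, SIAM J. Math. Anal. 39 (2007/08), 1070--1111.

\bibitem[CLS]{CLS} A.~Cohen, Z.~Li, W.~Schlag, \emph{Uniqueness of excited states to $-\Delta u+u-u^3=0$ in three dimensions}, Anal. PDE 17 (2024); arXiv:2101.08356.

\bibitem[CNV]{CNV} D.~Cordero-Erausquin, B.~Nazaret, C.~Villani, \emph{A mass-transportation approach to sharp Sobolev and Gagliardo-Nirenberg inequalities}, Adv. Math. 182 (2004), 307--332.

\bibitem[CGY]{CGY} C.~Cort\'azar, M.~Garc\'{\i}a-Huidobro, C.S.~Yarur, \emph{On the uniqueness of sign changing bound state solutions of a semilinear equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28 (2011), 599--621.

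\bibitem[H]{H} D.J.~Hill, \emph{The role of spatial dimension in the emergence of localised radial patterns from a Turing instability}, arXiv:2405.16927.

\bibitem[K]{K} M.K.~Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^n$}, Arch. Rational Mech. Anal. 105 (1989), 243--266.

\bibitem[L]{L} H.~Luo, \emph{Uniqueness of positive normalized solutions for the double-power nonlinear Schr\"odinger equation in $\mathbb R^3$}, arXiv:2611.38524.

\bibitem[MS]{MS} S.G.~McCalla, B.~Sandstede, \emph{Spots in the Swift-Hohenberg equation}, SIAM J. Appl. Dyn. Syst. 12 (2013), 831--877.

\bibitem[M]{M} R.J.~McCann, \emph{A convexity principle for interacting gases}, Adv. Math. 128 (1997), 153--179.

\bibitem[MTW]{MTW} K.~McLeod, W.C.~Troy, F.B.~Weissler, \emph{Radial solutions of $\Delta u+f(u)=0$ with prescribed numbers of zeros}, J. Differential Equations 83 (1990), 368--378.

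\bibitem[R]{R} G.H.~Ryder, \emph{Boundary value problems for a class of nonlinear differential equations}, Pacific J. Math. 22 (1967), 477--503.

\bibitem[S]{S} A.~Scheel, \emph{Radially symmetric patterns of reaction-diffusion systems}, Mem. Amer. Math. Soc. 165 (2003), no.~786.

\bibitem[T]{T} M.~Tang, \emph{Uniqueness of bound states to $\Delta u-u+|u|^{p-1}u=0$ in $\mathbb R^n$, $n\geq3$}, Invent. Math.; arXiv:2409.06915.

\bibitem[W]{W} M.I.~Weinstein, \emph{Modulational stability of ground states of nonlinear Schr\"odinger equations}, SIAM J. Math. Anal. 16 (1985), 472--491.

\bibitem[WZ]{WZ} D.~Wilczak, P.~Zgliczy\'nski, \emph{Connecting orbits for a singular nonautonomous real Ginzburg-Landau type equation}, arXiv:1504.01253.

\bibitem[ZZ]{ZZ} C.~Zhang, X.~Zhang, \emph{Uniqueness of bound states for sublinear elliptic equations}, arXiv:2606.17840.

\end{thebibliography}

\end{document}
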